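# Tetrahedron Instantons on Orbifolds with Reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite subgroup of $U(2)$ with $\mathbb C^2/\Gamma$ Gorenstein. We evaluate the equivariant partition function of tetrahedron instantons supported on the divisor $[\mathbb C^2/\Gamma]\times\mathbb C$ of a Calabi–Yau four-orbifold, in every rank and for every framing on which the reflections of $\Gamma$ act trivially. This divisor is not Calabi–Yau once $\Gamma$ contains a reflection. The answer is a product over the affine roots of a Kleinian quotient of $\Gamma$, evaluated after an algebraic change of variables, times an exponential factor. We make it fully explicit for all complex reflection groups of rank two and all abelian groups in this class. The Gorenstein condition is sharp: it holds exactly when the partition functions with trivial framing are independent of the Coulomb moduli.

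## 1 Introduction

### Background

Tetrahedron instantons [19] are bound states of D1-branes with stacks of D7-branes on the coordinate hyperplanes of $\mathbb C^4$. Szabo and Tirelli [21] extended them to orbifolds. A single stack gives the degree zero Donaldson–Thomas theory of $[\mathbb C^3/\Gamma]$, and their construction allows groups $\Gamma\subset U(3)$ that do not preserve the volume form. They found closed formulas for $\mathbb Z_n\subset SU(2)$, assuming a conjecture, for $\mathbb Z_2\times\mathbb Z_2\subset SO(3)$, and for polyhedral groups in rank one with $SU(3)$ holonomy. For other groups their answer is a sum over coloured plane partitions, or a sum of unevaluated integrals over fixed loci.

Numerical and motivic product formulas appear in [24, 8, 12, 13]. Equivariant formulas for cyclic groups were proved by Zhou [25] and Thimm [22]. On four-orbifolds they were conjectured by Cao, Kool and Monavari [4], and Liu [11] proved the cohomological cyclic case. In all of these results the group lies in $SL(3,\mathbb C)$, and the answer is an infinite product in monomials of the fugacities. We know of no published closed formula for a three-orbifold $[\mathbb C^3/\Gamma]$ that is not Calabi–Yau.

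### This Paper

Let $\Sigma\subset\Gamma\subset U(2)$ be the subgroup generated by reflections. The surface $\mathbb C^2/\Gamma$ is Gorenstein exactly when $G=\Gamma/\Sigma$ acts on $\mathbb C^2/\Sigma\cong\mathbb C^2$ through $SL(2,\mathbb C)$. This class contains the ADE groups ($\Sigma=1$), the complex reflection groups ($G=1$), and infinitely many mixed cases. Our main result, Theorem 4.1, is

$$Z_\Gamma(q)=Z_G\big(\tilde p(q)\big)\,e^{\Xi(q)} .$$

Here $Z_G$ is an explicit product over affine roots, and $\tilde p(q)$ solves a finite system of polynomial equations. The term $\Xi$ vanishes unless some irreducible representation occurs exactly once in the framing. The new content is the case $\Sigma\neq1$.

We express $Z_\Gamma$ as a limit of partition functions with adjoint matter on $[\mathbb C^2/\Gamma]$. These are integrals of Chern classes, so they can be computed on Uhlenbeck spaces from Euler characteristics of fibres. The specialisation behind the limit is familiar from [7, 6]. The use of MacPherson classes on symmetric products follows Cappell, Maxim, Ohmoto, Schürmann and Yokura [5]. For a cyclic reflection group the intermediate integrals are of affine Laumon type [16], and our change of variables resembles the character equations of Nekrasov and Pestun [17].

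### Outline and Summary of Results

- In **Section 2** we define the partition function and construct the change of variables.
- In **Section 3** we pass to framed sheaves on the plane and factorise their Chern integrals.
- In **Section 4** we prove the main formula, evaluate it for reflection groups and abelian groups, and show that the Gorenstein condition is necessary.
- In **Section 5** we state the limits of the result.
- In **Appendix A** we derive the Kleinian factor $Z_G$ from a theorem of Mozgovoy.

## 2 Instantons on $[\mathbb C^2/\Gamma]\times\mathbb C$

### 2.1 ADHM Data

Let $Q_2$ be the defining representation of a finite group $\Gamma\subset U(2)$, and let $\det$ be its determinant character. The group acts on $\mathbb C^4$ by $(g,1,\det g^{-1})$, and the D7-branes wrap the first three coordinates $x,y,z$. Put $S=\mathbb C[x,y]$. The framing is a representation $F$ of dimension $r\ge1$.

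The torus $\mathsf T$ acts on $F$ with Coulomb moduli $\mathtt a_l$ and on $\mathbb C^3$ with weights $\epsilon_1,\epsilon_2,\epsilon_3$, commuting with $\Gamma$. Abelian groups are taken to be diagonal. For non-abelian groups $\epsilon_1=\epsilon_2=\epsilon$. We write $t_3=e^{\epsilon_3}$ and $\epsilon_{12}=\epsilon_1+\epsilon_2$.

For a representation $R$, let $\mathfrak M_R$ be the Quot scheme of equivariant quotients $S[z]\otimes F\to V$ with $V\cong R$. Its points are commuting operators $B_1,B_2,B_3$ on $V$ together with a map $I:F\to V$ whose image generates $V$. Dropping commutativity gives a smooth variety $\mathfrak U_R$. Inside it, $\mathfrak M_R$ is the zero scheme of the $\Gamma$-invariant part of $d\operatorname{Tr}B_3[B_1,B_2]$. The resulting perfect obstruction theory has class

$$T^{\rm vir}=\big[F^*V-V^*F\,\Lambda^2Q_2\,t_3-V^*V\,\Lambda_{-1}Q_2\,(1-t_3)\big]^\Gamma ,\tag{2.1}$$

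where $\Lambda_{-1}Q_2=1-Q_2+\Lambda^2Q_2$. The virtual dimension is ${\rm vd}(R)=a(R)-b(R)$, with

$$a(R)=\dim{\rm Hom}_\Gamma(F,R),\qquad b(R)=\dim{\rm Hom}_\Gamma(R,F\otimes\det).$$

Take one fugacity for each irreducible representation of $\Gamma$, let $q^R$ be the monomial of $R$, and put $\mathsf Q=q^{\mathbb C[\Gamma]}$. The partition function is

$$Z_\Gamma(q)=\sum_R(-1)^{b(R)}\,q^R\int_{[\mathfrak M_R]^{\rm vir}}1 .\tag{2.2}$$

Up to sign conventions, this is the single-stack partition function of [21, Sections 3.3 and 5.6].

Fixed quotients are supported at the origin, so the fixed scheme is projective and the integral is defined by virtual localization [9]. By Siebert's formula [20, Theorem 4.6], the virtual class of a projective scheme depends only on the scheme and the K-theory class of its obstruction theory. Hence the integral depends only on the fixed scheme and the restriction of $T^{\rm vir}$ to it.

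### 2.2 Reflections

We use the following facts about $\Sigma$ [10]. The ring $\bar S=S^\Sigma=\mathbb C[f_1,f_2]$ is polynomial, and $S\cong\bar S\otimes\mathcal C$, where $\mathcal C=S/(f_1,f_2)$ is the coinvariant algebra. As a $\Sigma$-module, $\mathcal C$ is the regular representation. Its socle is spanned by the Jacobian $D$ of $f_1,f_2$. The $\det$-isotypic part of $S$ under $\Sigma$ is $D\bar S$.

The group $G$ acts linearly and without reflections on $\bar Q_2=\operatorname{Spec}\bar S$. Let $\bar\epsilon_1,\bar\epsilon_2$ be the torus weights of $\bar Q_2$. Computing the character of $S$ in two ways gives

$$\mathcal C\cdot\Lambda_{-1}Q_2^*=\Lambda_{-1}\bar Q_2^* .\tag{2.3}$$

By Watanabe's theorem [23], $\mathbb C^2/\Gamma$ is Gorenstein if and only if $G\subset SL(\bar Q_2)$. In that case $D\,dx\wedge dy=df_1\wedge df_2$ is invariant, so $\mathbb CD\cong\det$ as a $\Gamma$-module.

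**Notation 2.1.** Until Section 4.4 we assume that $G\subset SL(\bar Q_2)$ and that $\Sigma$ acts trivially on $F$. Let $\rho_i$, $i\in\hat G$, be the irreducible representations of $G$, with dimensions $d_i$, and write $F=\bigoplus_i\rho_i^{\oplus r_i}$. Let $c_{ij}$ be the affine Cartan matrix, that is, the matrix of multiplication by $2-\bar Q_2$. Put

$$\mathsf p_i=q^{\mathcal C\otimes\rho_i},\qquad \theta_i(R)=\dim{\rm Hom}_\Gamma(\rho_i,R)-\dim{\rm Hom}_\Gamma(\rho_i\otimes\det,R).$$

Then ${\rm vd}=\sum_ir_i\theta_i$, all $\theta_i$ vanish on $\mathcal C\otimes\rho_j$, and $\prod_i\mathsf p_i^{d_i}=\mathsf Q$. We write $[\,\cdot\,]_n$ for the part of a series with ${\rm vd}=n$. We write $Z_G(p)$ for the series (2.2) of $G$ acting on $\bar Q_2\oplus\mathbb C$, with fugacities $p_i$.

**Lemma 2.2.** Let $\bar M$ be a $G$-equivariant $\bar S$-module, and let $E\subset M=S\otimes_{\bar S}\bar M$ be an equivariant submodule. Put $E^+=\{n:1\otimes n\in E\}$ and $E^-=\{n:D\otimes n\in E\}$. Then

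$$S\otimes_{\bar S}E^+\subset E\subset S\otimes_{\bar S}E^- .$$

If $M/E$ is finite-dimensional, then $\theta_i(M/E)$ is the multiplicity of $\rho_i$ in $E^-/E^+$. In particular all $\theta_i\ge0$, and they all vanish exactly when $E=S\otimes_{\bar S}E^+$.

*Proof.* The first inclusion is clear. Let ${\rm pr}:S\to D\bar S$ be the isotypic projection. The pairing ${\rm pr}(fg)/D$ is perfect over $\bar S$, because it is perfect modulo $(f_1,f_2)$. Choose dual bases $g_s,g_s^*$. If $n=\sum_sg_s\otimes n_s$ lies in $E$, then so does ${\rm pr}(g_s^*n)=D\otimes n_s$. This proves the second inclusion.

The trivial and $\det$-isotypic parts of $M/E$ under $\Sigma$ are $\bar M/E^+$ and $D\otimes(\bar M/E^-)$. The remaining claims follow. ∎

Series supported on classes with all $\theta_i\geq0$ form a ring. On it, both $[\,\cdot\,]_0$ and restriction to the classes with all $\theta_i=0$ are ring homomorphisms.

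**Proposition 2.3.** For every representation $\bar R$ of $G$, the coefficient of $q^{\mathcal C\otimes\bar R}$ in $Z_\Gamma$ equals the coefficient of $p^{\bar R}$ in $Z_G$.

*Proof.* Apply Lemma 2.2 to a flat family of quotients of class $\mathcal C\otimes\bar R$. The map $\bar M/E^+\to\bar M/E^-$ is a surjection of vector bundles of equal rank, so $E^+=E^-$. Pullback therefore identifies the two Quot schemes, with $V=\mathcal C\otimes\bar V$.

Now take $\Sigma$-invariants in (2.1). By (2.3), together with $\mathcal C^\Sigma=1$ and $(\mathcal C^*\Lambda^2Q_2)^\Sigma=\Lambda^2\bar Q_2$, the result is the class (2.1) for $G$. The signs $(-1)^b$ also agree. ∎

### 2.3 The Change of Variables

For a finitely generated equivariant $S$-module $M$, let $\mathcal F_M(q)$ be the generating series of Euler characteristics of its schemes of equivariant finite length quotients supported at the origin. Scaling one summand shows that $\mathcal F_{M\oplus M'}=\mathcal F_M\mathcal F_{M'}$. We use the same notation for $\bar S$-modules, with variables $p_i$.

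Call a $G$-equivariant $\bar S$-module *small* if it contains no $\rho_i$ with $r_i>0$. Since $G$ acts freely away from the origin, a finitely generated small module is supported at the origin and has finite length. Let $\bar P_i$ be the largest small quotient of $\bar S\otimes\rho_i$. It is zero if $r_i>0$. Define

$$Y_i=\mathcal F_{S\otimes\rho_i},\qquad\bar Y_i=\mathcal F_{\bar S\otimes\rho_i},\qquad H_i=\mathcal F_{S\otimes_{\bar S}\bar P_i},\qquad\bar H_i=\mathcal F_{\bar P_i}.$$

The $H_i$ and $\bar H_i$ are polynomials.

Write $p\,v^{-c}$ for the tuple $\big(p_j\prod_iv_i^{-c_{ij}}\big)_j$. Define series $u_i$ and $v_i$ with constant term 1 by

$$Y_i(q)=u_i\,\bar Y_i(\mathsf p\,u^{-c}),\tag{2.4}$$

$$H_i(q)=v_i\,\bar H_i(\tilde p),\qquad\tilde p:=\mathsf p\,v^{-c}.\tag{2.5}$$

Each $\mathsf p_j$ has positive degree in $q$, so both systems have unique solutions, found by iteration. System (2.4) does not depend on $F$. System (2.5) is polynomial with invertible Jacobian at $q=0$, so $\tilde p$ is algebraic in $q$. Since $\sum_jc_{ij}d_j=0$, we have $\prod_j\tilde p_j^{\,d_j}=\mathsf Q$.

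**Proposition 2.4.** We have $[u_i]_0=v_i$. Moreover, every monomial of $u_i-1$ has $\theta_i\geq1$.

*Proof.* Fix $j$. Call a submodule $\bar E\subset\bar S\otimes\rho_j$ *saturated* if its quotient has finite length, is supported at the origin, and has no non-zero small submodule. Let $\bar E/\bar E^\circ$ be the largest small quotient of $\bar E$.

Let $E\subset S\otimes\rho_j$ contribute to $[Y_j]_0$. By Lemma 2.2 this means that $E^-/E^+$ is small. Let $\bar E$ be the largest submodule containing $E^+$ with $\bar E/E^+$ small. It is saturated, and $\bar E^\circ\subset E^+\subset E^-\subset\bar E$. Hence

$$S\otimes_{\bar S}\bar E^\circ\subset E\subset S\otimes_{\bar S}\bar E .$$

Conversely, if $\bar E$ is saturated, then every $E$ in this range has ${\rm vd}=0$ and gives back $\bar E$. The fibre of the constructible map $E\mapsto\bar E$ is therefore the variety of quotients of $S\otimes_{\bar S}(\bar E/\bar E^\circ)$.

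Let $X$ be small and of finite length. Since $G\subset SL(\bar Q_2)$, Serre duality gives

$${\rm Ext}^1_G(\bar E,X)^*={\rm Ext}^1_G(X,\bar E)={\rm Hom}_G\big(X,(\bar S\otimes\rho_j)/\bar E\big)=0,$$

and ${\rm Ext}^2_G(\bar E,X)^*={\rm Hom}_G(X,\bar E)=0$. Thus $\bar E/\bar E^\circ$ is projective among small modules, so it is a direct sum of the $\bar P_l$. If the quotient by $\bar E$ has class $\sum_s k_s\rho_s$, then for $r_l=0$ the multiplicity of $\bar P_l$ is the Euler form

$$\chi(\bar E,\rho_l)=\delta_{jl}-\sum_sc_{ls}k_s .$$

Let $\Psi_j(p)$ be the generating series of Euler characteristics of the spaces of saturated $\bar E$. Integrating over $\bar E$, first for $\Gamma$ and then for $G$, gives

$$[Y_j]_0=H_j\,\Psi_j(\mathsf p\,H^{-c}),\qquad\bar Y_j=\bar H_j\,\Psi_j(p\,\bar H^{-c}).$$

Equation (2.5) implies $\tilde p\,\bar H(\tilde p)^{-c}=\mathsf p\,H^{-c}$, and hence $[Y_j]_0=v_j\bar Y_j(\tilde p)$. This is the ${\rm vd}=0$ part of (2.4), so $[u_j]_0=v_j$ by uniqueness.

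For the last claim take $F=\rho_i$. Then ${\rm vd}=\theta_i$ and $v_i=1$. ∎

## 3 Framed Sheaves with Adjoint Matter

### 3.1 The Large Rank Limit

For $N\geq1$ put $W=F\otimes\mathbb C[z]/z^N$, with character $F\,(1+t_3^{-1}+\dots+t_3^{1-N})$. Let $\mathcal M_R$ be the moduli space of $\Gamma$-equivariant torsion free sheaves on $\mathbb P^2$, framed by $W$ at infinity, whose ADHM space is $V\cong R$ [14]. Its points are stable data $(B_1,B_2,I,J)$ with $[B_1,B_2]+IJ=0$. It is smooth with compact fixed locus, and

$$T\mathcal M_R=\big[W^*V+V^*W\,\Lambda^2Q_2-V^*V\,\Lambda_{-1}Q_2\big]^\Gamma .$$

Comparison with (2.1) gives

$$T\mathcal M_R\,(1-t_3)=T^{\rm vir}-\big[F^*V\,t_3^N\big]^\Gamma+\big[V^*F\,\Lambda^2Q_2\,t_3^{1-N}\big]^\Gamma .\tag{3.1}$$

The partition function with adjoint mass $m$ is

$$\mathcal Z_N(q)=\sum_Rq^R\int_{\mathcal M_R}e(T\mathcal M_R\otimes e^m).$$

**Proposition 3.1.** Set $m=\epsilon_3$ and replace $q^R$ by $(N\epsilon_3)^{-{\rm vd}(R)}q^R$. Then $\mathcal Z_N\to Z_\Gamma$ coefficientwise as $N\to\infty$.

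*Proof.* Multiplication by $z$ on $W$ is an infinitesimal change of framing. It defines an invariant section of $T\mathcal M_R\otimes t_3$. The zero scheme $\mathcal N$ of this section consists of ADHM data admitting a $B_3$, necessarily unique, with

$$[B_3,B_1]=[B_3,B_2]=0,\qquad B_3I=Iz,\qquad JB_3=zJ .$$

The coefficient of $q^R$ in $\mathcal Z_N$ is $\int_{[\mathcal N]^{\rm vir}}1$, with virtual tangent class (3.1).

Let $k=\dim R$ and $N\geq2k$, and consider a family of fixed points of $\mathcal N$. The bundle $V$ is generated from $I(F\otimes1)$ by the three operators, and only $B_3$ changes the $t_3$-weight. So the $t_3$-weights of $V$ lie in $\{0,-1,\dots,1-k\}$, and $B_3^k=0$. It follows that $z^kJ=0$, so $J$ takes values in weights at most $k-N$. Since $J$ preserves $t_3$-weights, $J=0$.

We obtain a family of fixed points of $\mathfrak M_R$. Conversely, such a family extends uniquely by $I(z^nf)=B_3^nI(f)$. Hence $\mathcal N^{\mathsf T}=\mathfrak M_R^{\mathsf T}$ as schemes.

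The last two terms of (3.1) have no fixed part. By Siebert's formula, the two virtual classes on the fixed scheme agree. The localization integrands differ by the factor

$$\frac{e\big([F^*V\,t_3^N]^\Gamma\big)}{e\big([V^*F\,\Lambda^2Q_2\,t_3^{1-N}]^\Gamma\big)}=\frac{(N\epsilon_3)^{a(R)}}{(-N\epsilon_3)^{b(R)}}\,\big(1+O(N^{-1})\big).$$

This proves the claim, including the sign in (2.2). ∎

### 3.2 Chern Integrals

Let $X$ be a quasi-projective $\mathsf T$-variety with compact fixed locus, and let $\varphi$ be an invariant constructible function on it. Let $C_j(\varphi)$ be the dimension $j$ part of the equivariant MacPherson class [18, Theorem 1.1]. Put

$$\langle\varphi\rangle=\sum_jm^j\int_XC_j(\varphi).$$

This is linear in $\varphi$ and unchanged by proper pushforward. For smooth $X$ it satisfies $\langle1_X\rangle=\int_Xe(TX\otimes e^m)$. By equivariant resolution these properties determine it, and they show that it is multiplicative on products.

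The next lemma is an equivariant form of the exponentiation in [5]. Give $q^R$ the degree $\dim R$. Suppose that $\Gamma$ and $\mathsf T$ act linearly on $\mathbb C^d$, that the actions commute, and that $\mathsf T$ fixes only the origin. Partition $\mathbb C^d$ into finitely many $\mathsf T$-stable pieces $L$ permuted by $\Gamma$. Assume that each $L$ is open in a linear subspace $\bar L$ and has constant stabiliser $\Gamma_L$.

**Lemma 3.2.** Attach to each $L$ a series $A_L$ with constant term 1 and with degrees divisible by $|\Gamma/\Gamma_L|$. Assume that $A_L$ depends only on the $\Gamma$-orbit of $L$. Define a function $\psi$ on $\bigsqcup_n{\rm Sym}^n\mathbb C^d$, supported on invariant cycles, as a product over the orbits in the cycle: an orbit through $L$ of total degree $n$ contributes the degree $n$ part of $A_L$. Then

$$\langle\psi\rangle=\prod_LA_L^{\,\langle1_L\rangle\,|\Gamma_L|/|\Gamma|},$$

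where $\langle1_L\rangle$ is computed in $\bar L$.

*Proof.* Addition of cycles is finite. It defines a convolution product of constructible functions, for which $\langle\,\cdot\,\rangle$ is a ring homomorphism.

Let $\lambda$ be supported on invariant cycles with a single orbit. On such a cycle, of degree $n$ and passing through $L$, let its value be the degree $n$ part of $\log A_L$. Evaluating at any cycle shows that $\psi=\exp\lambda$.

Sending a point of $L$ to the degree $n$ cycle on its orbit extends to a finite map $\bar L\to{\rm Sym}^n\mathbb C^d$. Each such cycle arises from $|\Gamma/\Gamma_L|$ points in total. Therefore $\langle\lambda\rangle=\sum_L\frac{|\Gamma_L|}{|\Gamma|}\langle1_L\rangle\log A_L$. ∎

### 3.3 Factorisation on Uhlenbeck Spaces

A *mirror* is a line $\ell\subset\mathbb C^2$ fixed pointwise by a reflection of $\Gamma$. Let $\epsilon_\ell$ be its torus weight, and let $x_\ell$ be a linear form vanishing on it. Its pointwise stabiliser $\Gamma_\ell$ is cyclic, of order $e_\ell$. Put

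$$R_{\ell,n}={\rm Ind}_{\Gamma_\ell}^\Gamma\,\mathbb C[x_\ell]/x_\ell^n,\qquad X_\ell=\prod_{n\geq1,\ e_\ell\nmid n}\big(1-q^{R_{\ell,n}}\big)^{-1}.$$

Then $R_{\ell,n+e_\ell}=R_{\ell,n}+\mathbb C[\Gamma]$. Frobenius reciprocity gives $\theta_i(R_{\ell,n})=d_i$ when $e_\ell\nmid n$.

**Lemma 3.3.** Let $\mathcal E\in\mathcal M_R$ be locally free. Then $\Gamma_\ell$ acts trivially on the fibres of $\mathcal E$ along each mirror $\ell$. Moreover $R\cong\mathcal C\otimes R^\Sigma$, and if $R^\Sigma=\sum_jk_j\rho_j$ then the fibre at the origin is

$$\mathcal E|_0=\sum_i\Big(Nr_i-\sum_jc_{ij}k_j\Big)\rho_i .$$

*Proof.* A reflection $\sigma$ fixes the projective closure of its mirror pointwise. Its eigenvalues on $\mathcal E$ are constant along this line, and at infinity it acts trivially because of the framing. This proves the first claim, and it shows that $\Sigma$ acts trivially on $\mathcal E|_0$.

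The ADHM monad gives, in equivariant K-theory,

$$\mathcal E=W+R\otimes Q_2^*-R\otimes\mathcal O(1)-R\otimes\Lambda^2Q_2^*\otimes\mathcal O(-1).$$

Restrict to the closure of the mirror and take degrees, keeping the action of $\sigma$. We find that $R\otimes\det^{-1}-R$ is a multiple of the trivial character of $\langle\sigma\rangle$. It has dimension zero, so it vanishes. Hence ${\rm tr}_R\,\sigma=0$.

Restricting instead to the origin gives

$${\rm tr}_R(g)\,\det(1-g^{-1})={\rm tr}_W(g)-{\rm tr}_{\mathcal E|_0}(g).\tag{3.2}$$

An element other than the identity or a reflection has no eigenvalue 1. So ${\rm tr}_R$ vanishes on $\Sigma\setminus\{1\}$, as does ${\rm tr}_{\mathcal C}$.

For $g\notin\Sigma$, its image $\bar g\in SL(\bar Q_2)$ has no eigenvalue 1 either. By (2.3) and (3.2), the ratio ${\rm tr}_R(g)/{\rm tr}_{\mathcal C}(g)$ is defined and depends only on $\bar g$. Thus ${\rm tr}_R$ is ${\rm tr}_{\mathcal C}$ times a class function on $G$. Averaging over $\Sigma$ identifies this function with the character of $R^\Sigma$. The formula for $\mathcal E|_0$ now follows from (3.2) and (2.3). ∎

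**Proposition 3.4.** There is a power series $\mathcal B_N$ in $|\hat G|$ variables such that

$$\mathcal Z_N(q)=\prod_\ell X_\ell^{\,Nr\,e_\ell m/(|\Gamma|\epsilon_\ell)}\ \prod_iY_i^{Nr_i}\ \mathcal B_N(\mathsf p\,Y^{-c}),\tag{3.3}$$

where $\ell$ runs over all mirrors.

*Proof.* We use the ordinary Uhlenbeck spaces of $\mathbb C^2$ [14, 15]. Their points are pairs of a locally free framed sheaf and an effective zero-cycle. The map sending a sheaf $E$ to $E^{\vee\vee}$ and the cycle of $E^{\vee\vee}/E$ is proper, and adding a cycle is a finite map.

Push forward $\sum_Rq^R1_{\mathcal M_R}$. The result is supported on invariant pairs. At a pair with bundle $\mathcal E\in\mathcal M_{R'}$, its value is $q^{R'}$ times the Euler characteristic series of equivariant quotients of $\mathcal E$ with the given cycle. This series is a product over orbits.

Near any point, $\mathcal E$ is equivariantly isomorphic to $\mathcal O$ tensored with its fibre. Put $\phi=\prod_{n\geq1}(1-\mathsf Q^n)^{-1}$. By Lemma 3.3, and by counting Young diagrams row by row, the local series are:

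- $\phi^{Nr}$ at a point with trivial stabiliser;
- $(\phi X_\ell)^{Nr}$ at a non-zero point of a mirror $\ell$;
- $\prod_iY_i^{\,Nr_i-\sum_jc_{ij}k_j}$ at the origin, where $q^{R'}=\prod_j\mathsf p_j^{k_j}$.

So the pushforward is the sum over $R'$ of $q^{R'}$ times the convolution of two functions. One is the indicator of the locally free locus of $\mathcal M_{R'}$. The other is a function $\psi$ as in Lemma 3.2.

Apply $\langle\,\cdot\,\rangle$, using $\langle1_{\{0\}}\rangle=1$ and $\langle1_{\ell\setminus0}\rangle=m/\epsilon_\ell$. The dependence on $q$ through $R'$ is the monomial $\prod_j(\mathsf p\,Y^{-c})_j^{k_j}$, which gives $\mathcal B_N$. The powers of $\phi$ can be absorbed into $\mathcal B_N$, because $\mathsf Q=\prod_j(\mathsf p\,Y^{-c})_j^{d_j}$. ∎

## 4 Closed Formulas

### 4.1 The General Formula

Let $M(w,\mathsf Q)=\prod_{n\geq1}(1-w\,\mathsf Q^n)^{-n}$ be the MacMahon function, and put $M(\mathsf Q)=M(1,\mathsf Q)$. Let $\mathsf R^+$ be the set of positive real roots of the affine root system of $G$, which is empty if $G=1$.

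**Theorem 4.1.** Let $\Gamma\subset U(2)$ be finite with $\mathbb C^2/\Gamma$ Gorenstein, and let $F=\bigoplus_i\rho_i^{\oplus r_i}$ be a representation of $G=\Gamma/\Sigma$ of dimension $r\geq1$. Then

$$Z_\Gamma(q)=M(\mathsf Q)^{-r\bar\epsilon_{12}\left(\frac{|\hat G|}{\epsilon_3}+\frac{\bar\epsilon_{12}+\epsilon_3}{|G|\,\bar\epsilon_1\bar\epsilon_2}\right)}\ \prod_{\alpha\in\mathsf R^+}\big(1-\tilde p^{\,\alpha}\big)^{(\vec r\cdot\alpha)\,\bar\epsilon_{12}/\epsilon_3}\ \ e^{\Xi},\tag{4.1}$$

where $\tilde p$ is the algebraic change of variables (2.5) and

$$\Xi=\frac1{\epsilon_3}\sum_{i\,:\,r_i=1}[u_i]_1+\frac{\delta_{r,1}}{1-\mathsf Q}\sum_\ell\frac{e_\ell}{|\Gamma|\,\epsilon_\ell}\sum_{n=1}^{e_\ell-1}q^{R_{\ell,n}} .\tag{4.2}$$

In particular $Z_\Gamma$ is independent of the Coulomb moduli, and $\Xi=0$ if no $r_i$ equals 1.

*Proof.* Set $m=\epsilon_3$ and define

$$\bar{\mathcal Z}_N(p)=\prod_i\bar Y_i(p)^{Nr_i}\ \mathcal B_N\big(p\,\bar Y(p)^{-c}\big).$$

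Restrict (3.3) to the classes with all $\theta_i=0$. Then $X_\ell$ becomes 1, and $Y_i$ becomes $\bar Y_i(\mathsf p)$ by Lemma 2.2. So the restriction of $\mathcal Z_N$ is $\bar{\mathcal Z}_N(\mathsf p)$. Propositions 3.1 and 2.3 now give $\bar{\mathcal Z}_N\to Z_G$ coefficientwise.

Put $\hat p=\mathsf p\,u^{-c}$. Equation (2.4) gives $\hat p\,\bar Y(\hat p)^{-c}=\mathsf p\,Y^{-c}$. Hence (3.3) becomes

$$\mathcal Z_N(q)=e^{N\mathcal L}\,\bar{\mathcal Z}_N(\hat p),\qquad\mathcal L=\sum_ir_i\log u_i+r\sum_\ell\frac{e_\ell\,\epsilon_3}{|\Gamma|\,\epsilon_\ell}\log X_\ell .$$

The series $\mathcal L$ and $\hat p$ do not depend on $N$. By Proposition 2.4, the monomials of $u_i-1$ have ${\rm vd}\geq r_i$. The factors of $X_\ell$ involve classes with ${\rm vd}=r$. Therefore $[\mathcal L]_0=0$ and $[\mathcal L]_1=\epsilon_3\,\Xi$.

Now rescale $q$ as in Proposition 3.1 and let $N\to\infty$. The left side tends to $Z_\Gamma$. On the right,

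$$N\sum_{n\geq1}(N\epsilon_3)^{-n}[\mathcal L]_n\to\Xi,\qquad\hat p\to[\hat p]_0=\tilde p .$$

Thus $Z_\Gamma=Z_G(\tilde p)\,e^\Xi$. Proposition A.1 evaluates $Z_G$. ∎

### 4.2 Complex Reflection Groups

**Corollary 4.2.** If $\Gamma\subset U(2)$ is generated by reflections and $F$ is trivial of dimension $r$, then

$$Z_\Gamma=M(\mathsf Q)^{-r\frac{\bar\epsilon_{12}(\bar\epsilon_1+\epsilon_3)(\bar\epsilon_2+\epsilon_3)}{\bar\epsilon_1\bar\epsilon_2\epsilon_3}}\exp\left[\frac{\delta_{r,1}}{1-\mathsf Q}\left(\frac{\mathcal F_{\mathcal C}(q)-1-\mathsf Q}{\epsilon_3}+\sum_\ell\frac{e_\ell}{|\Gamma|\,\epsilon_\ell}\sum_{n=1}^{e_\ell-1}q^{R_{\ell,n}}\right)\right].$$

Here $\mathcal F_{\mathcal C}$ is the polynomial that counts equivariant quotients of the coinvariant algebra.

*Proof.* We have $G=1$ and $c=0$, so $\bar Y_0=\phi$ and $u_0=Y_0/\phi$. Take $r=1$.

By Lemma 2.2, an ideal contributing to $[Y_0]_1$ is a pair $E^+\subset E^-$ of colength one, together with a submodule of $S\otimes_{\bar S}(E^-/E^+)\cong\mathcal C$. A non-zero submodule of $\mathcal C$ contains $D$, and a proper one has no invariants. So exactly the non-zero proper submodules occur, and they contribute $\mathcal F_{\mathcal C}-1-\mathsf Q$.

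The pairs are counted by Young diagrams with a marked addable box, which have generating series $\phi/(1-\mathsf Q)$. Hence $[u_0]_1=(\mathcal F_{\mathcal C}-1-\mathsf Q)/(1-\mathsf Q)$. ∎

This covers the groups $G(n,p,2)$ and the nineteen exceptional groups $G_4,\dots,G_{22}$. Several of them, such as $G_5$ and $G_{19}$, are binary polyhedral groups extended by scalars. They belong to the $SU(2)\times$abelian class whose integrals were left unevaluated in [21].

**Example 4.3.** Let $\Gamma=S_3$, with fugacities $q_0,q_1,q_2$ for the trivial, sign and standard representations, so that $\mathsf Q=q_0q_1q_2^2$. The invariants have degrees 2 and 3. The module $\mathcal C$ is uniserial, with layers trivial, standard, standard and sign. In rank one,

$$Z_{S_3}=M(\mathsf Q)^{-\frac{5(2\epsilon+\epsilon_3)(3\epsilon+\epsilon_3)}{6\,\epsilon\,\epsilon_3}}\exp\left[\frac{q_0}{1-\mathsf Q}\left(\frac{1+q_2+q_2^2}{\epsilon_3}+\frac{q_2}{\epsilon}\right)\right].$$

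### 4.3 Abelian Groups

The abelian groups with Gorenstein quotient are

$$\Gamma_h=\big\{(s_1,s_2)\in(\mathbb C^*)^2:\ s_1^{n_1}s_2^{n_2}=1=s_1^{hn_1}\big\}.$$

They have $\Sigma=\mathbb Z_{n_1}\times\mathbb Z_{n_2}$, $G=\mathbb Z_h$ and $\bar\epsilon_a=n_a\epsilon_a$. Let $\rho_l$ be the character of $x^{ln_1}$, with $l$ read modulo $h$. Put $\eta_a=\mathsf p_1\cdots\mathsf p_{a-1}$, so that $\eta_1=1$.

For $s\in\{h,2h\}$ and $0\le l\le s$, let $H_l^{(s)}$ be the generating polynomial of Young diagrams in the rectangle of size $(s-l)n_1\times ln_2$. The box $x^iy^j$ is coloured by the $\Gamma_h$-character of $x^{ln_1+i}y^j$. Define $\xi^{(s)}_a=\eta_a(1+O(q))$ by

$$\prod_{a=1}^s\big(1+w\,\xi_a^{(s)}\big)=\sum_{l=0}^sw^l\,\eta_1\cdots\eta_l\,H_l^{(s)}(q).\tag{4.3}$$

**Corollary 4.4.** For $\Gamma_h$ with trivial framing of dimension $r$,

$$Z_{\Gamma_h}=M(\mathsf Q)^{-r\frac{\bar\epsilon_{12}(\bar\epsilon_{12}+\epsilon_3)}{h\,\bar\epsilon_1\bar\epsilon_2}}\prod_{a,b=1}^hM\big(\xi^{(h)}_a/\xi^{(h)}_b,\mathsf Q\big)^{-r\bar\epsilon_{12}/\epsilon_3}\ e^\Xi .$$

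We have $\Xi=0$ for $r\geq2$. For $r=1$, the term $\Xi$ is given by (4.2) with

$$[u_0]_1=\left[\frac{\xi_1^{(2h)}\cdots\xi_h^{(2h)}}{\eta_1\cdots\eta_h}\right]_1 .$$

*Proof.* For $0<l<h$ we have $\bar P_l=\rho_l\otimes\bar S/(f_1^{h-l},f_2^l)$, so $H_l=H_l^{(h)}$. Put $\xi_a=\eta_av_a/v_{a-1}$ with $v_0=v_h=1$. Then $\tilde p_a=\xi_{a+1}/\xi_a$.

The bijection between Young diagrams in a rectangle and subsets gives $\bar H_l(\tilde p)=e_l(\xi)/(\xi_1\cdots\xi_l)$, where $e_l$ is the elementary symmetric polynomial. Since $\xi_1\cdots\xi_l=\eta_1\cdots\eta_l\,v_l$, system (2.5) is (4.3) for $s=h$. The product in (4.1) then takes the stated form.

For $r=1$, mark the objects of $\Gamma_{2h}$ with primes and restrict characters to $\Gamma_h$. The series $Y'_l$ and $\bar Y_l'$ are sums over Young diagrams, so they restrict to $Y_l$ and $\bar Y_l$. By uniqueness in (2.4), $u'_h$ restricts to $u_0$. Also $\theta_0=\theta'_0+\theta'_h$.

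Every monomial of $u'_h-1$ has $\theta'_h\geq1$. So only monomials with $\theta_0'=0$ contribute to $[u_0]_1$. By Proposition 2.4, that part of $u'_h$ is $v'_h$, which is the ratio in the statement. ∎

**Example 4.5.** Let $\Gamma=\mathbb Z_4$ be generated by ${\rm diag}(\mathrm i,-1)$, and let $q_n$ be the fugacity of the character of $x^n$. Then $h=2$, $\bar\epsilon_1=2\epsilon_1$, $\bar\epsilon_2=\epsilon_2$ and $\mathsf Q=q_0q_1q_2q_3$. Equation (4.3) reads

$$\xi_1+\xi_2=1+q_2+q_2q_3,\qquad\xi_1\xi_2=q_2q_3 .$$

For $r\geq2$ we obtain

$$Z_{\mathbb Z_4}=M(\mathsf Q)^{-r\bar\epsilon_{12}\left(\frac2{\epsilon_3}+\frac{\bar\epsilon_{12}+\epsilon_3}{2\bar\epsilon_1\bar\epsilon_2}\right)}\prod_{n\geq1}\Big((1+\mathsf Q^n)^2-\mathsf Q^{n-1}q_0q_1\,(1+q_2+q_2q_3)^2\Big)^{nr\bar\epsilon_{12}/\epsilon_3}.$$

The variable $\tilde p_1=\xi_2/\xi_1$ is a quadratic irrationality in $q$. This does not occur in the product formulas for subgroups of $SU(2)$.

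### 4.4 Non-Gorenstein Quotients

We now drop the assumptions of Notation 2.1.

**Proposition 4.6.** Let $\Gamma\subset U(2)$ be finite, and let $F$ be trivial of dimension $r\geq3$. Then $Z_\Gamma$ is independent of the Coulomb moduli if and only if $\mathbb C^2/\Gamma$ is Gorenstein.

*Proof.* One direction is Theorem 4.1. Suppose that $\mathbb C^2/\Gamma$ is not Gorenstein. Then its canonical module $(S\,dx\wedge dy)^\Gamma$ has $\mu\geq2$ minimal homogeneous generators.

Take $R=S/S_+^\Gamma S$. It has a one-dimensional space of invariants. Also $[R^*\Lambda^2Q_2]^\Gamma=\sum_{j=1}^\mu e^{\omega_j}$, where the $\omega_j$ are the non-zero weights dual to the generators.

A fixed quotient of class $R$ comes from a single summand of $F$. It is killed by $z$ and by $S_+^\Gamma$, so it equals $R$. The fixed scheme therefore consists of $r$ reduced points.

In rank one, (3.1) with $N=1$ gives

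$$T^{\rm vir}=T\mathcal M_R\,(1-t_3)+t_3-\sum_je^{\omega_j}.$$

The smooth variety $\mathcal M_R$ has an isolated fixed point, so none of these weights is zero. The rank one integral $\gamma$ is thus non-zero. In rank $r$, (2.1) gives

$$\int_{[\mathfrak M_R]^{\rm vir}}1=\gamma\sum_{l=1}^r\ \prod_{l'\neq l}\frac{\prod_j(\mathtt a_{l'}-\mathtt a_l+\omega_j+\epsilon_3)}{\mathtt a_l-\mathtt a_{l'}} .$$

Its leading part for large $\mathtt a$ is $\pm\gamma\sum_l\prod_{l'\neq l}(\mathtt a_l-\mathtt a_{l'})^{\mu-1}$. This polynomial has positive degree, and for $r\ge3$ it equals $\pm\gamma$ at $\mathtt a=(1,0,\dots,0)$. So the integral depends on $\mathtt a$. ∎

## 5 Discussion

Theorem 4.1 extends the single-stack formula for $\mathbb Z_n\subset SU(2)$ to every finite subgroup of $U(2)$ with Gorenstein quotient, without conjectural input. Reflections have two effects. Classes of virtual dimension zero deform the Kleinian product by an algebraic change of variables, and classes of virtual dimension one exponentiate.

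The result is cohomological, treats one stack of D7-branes, and requires reflections to act trivially on the framing. When no $r_i$ equals 1, formula (4.1) involves only the finite system (2.5). Otherwise it also involves $[u_i]_1$. We reduced this term to finite data for reflection groups and for abelian groups with trivial framing. In the remaining cases it is determined order by order by the surface series in (2.4), and we have not given a finite expression for it.

Natural next steps are to add a second stack and to find a K-theoretic lift using motivic Chern classes.

## Appendix A The Kleinian Factor

For cyclic $G$ in rank one, the following formula is known [25, 22]. We derive the general case from Mozgovoy's numerical formula, using the method of [5].

**Proposition A.1.** For finite $G\subset SL(\bar Q_2)$ and any framing, with $\mathsf Q=\prod_ip_i^{d_i}$,

$$Z_G(p)=M(\mathsf Q)^{-r\bar\epsilon_{12}\left(\frac{|\hat G|}{\epsilon_3}+\frac{\bar\epsilon_{12}+\epsilon_3}{|G|\,\bar\epsilon_1\bar\epsilon_2}\right)}\prod_{\alpha\in\mathsf R^+}(1-p^\alpha)^{(\vec r\cdot\alpha)\,\bar\epsilon_{12}/\epsilon_3}.$$

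*Proof.* Here $\mathfrak M_R$ is a critical scheme in $\mathfrak U=\mathfrak U_R$. The differential of the potential is an invariant section of $T^*\mathfrak U\otimes\kappa$, where $\kappa$ has weight $\bar\epsilon_{12}+\epsilon_3$. By Behrend [1], its normal cone is a sum of conormal varieties $\sum_Kn_K[T_K^*\mathfrak U]$, and the Behrend function is $\beta=\sum_Kn_K(-1)^{\dim K}{\rm Eu}_K$.

Let $\tilde T$ be the tautological bundle on the Nash blow-up of $K$. The variety $T^*_K\mathfrak U$ is the birational image of the annihilator of $\tilde T$. Its intersection with the zero section is therefore the pushforward of

$$e(\tilde T^*\otimes\kappa)=(-1)^{\dim K}\,e(\tilde T\otimes\kappa^{-1}).$$

The MacPherson class of ${\rm Eu}_K$ is the Chern–Mather class [18, Section 5]. It follows that

$$\int_{[\mathfrak M_R]^{\rm vir}}1=\langle\beta\rangle\qquad\text{at}\quad m=-\bar\epsilon_{12}-\epsilon_3 .$$

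Mozgovoy's formula [12, Theorems 1.1 and 6.1, Corollary 2.8], specialised to weighted Euler characteristics as in [2], states that

$$\mathcal A_G:=\sum_R(-1)^{b(R)}\chi(\mathfrak M_R,\beta)\,p^R=M(\mathsf Q)^{r|\hat G|}\prod_{\alpha\in\mathsf R^+}(1-p^\alpha)^{-\vec r\cdot\alpha}.$$

Push $\sum_R(-1)^{b(R)}p^R\beta$ forward along the proper support maps to ${\rm Sym}^n\mathbb C^3$. The Behrend function is étale local and multiplicative on products. So, as in [3, Section 4], the result has the form required by Lemma 3.2. The two pieces are the $z$-axis and its complement.

By scaling, only cycles at the origin contribute to the total weighted Euler characteristic. The local series on the axis is therefore $\mathcal A_G$. On the complement, where $G$ acts freely, it is the series of the trivial group, $M(\mathsf Q)^r$. At $m=-\bar\epsilon_{12}-\epsilon_3$, the two exponents are

$$\frac{m+\epsilon_3}{\epsilon_3}=-\frac{\bar\epsilon_{12}}{\epsilon_3},\qquad\frac{m+\epsilon_3}{|G|\,\epsilon_3}\left(\frac{(m+\bar\epsilon_1)(m+\bar\epsilon_2)}{\bar\epsilon_1\bar\epsilon_2}-1\right)=-\frac{\bar\epsilon_{12}(\bar\epsilon_{12}+\epsilon_3)}{|G|\,\bar\epsilon_1\bar\epsilon_2}.$$

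Multiplying the two factors gives the formula. ∎
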